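# Second-order classical capacity of Gaussian thermal memory channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Palma, Mari and Giovannetti computed the classical capacity $C$ of thermal attenuators and amplifiers with memory. We determine the leading finite-length correction to their formula, allowing arbitrary entangled codewords and collective measurements. With at most $nE$ photons in $n$ uses and error probability $\varepsilon$, the optimal number of transmitted nats is $nC+\sqrt{nV}\,\mathsf F^{-1}(\varepsilon)+O(n^{1/4}\ln n)$. Here $\mathsf F$ is the standard normal distribution function and $V$ is an explicit integral over the spectrum of the channel. If only the mean photon number is constrained, the correction is $-\sqrt{Vn\ln n}$, with $C$ and $V$ evaluated at $E/(1-\varepsilon)$. Both results hold at every temperature, and also at the amplification threshold, which the original analysis left out. The main tool bounds the output spectrum of a product of unequal amplifiers by a classical branching process.

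## I. Introduction

The classical capacity of a quantum channel is the best rate of reliable communication over infinitely many uses [1]. A real transmission has a finite length $n$, and its best rate differs from the capacity. For classical channels the difference is typically of order $1/\sqrt n$, with a coefficient fixed by the *dispersion* [2]. The same law holds for finite-dimensional quantum channels with product codewords [3]. Entangled codewords are harder to control, and they have been treated only recently for several classes of memoryless channels [4].

Electromagnetic links are described by Gaussian channels, whose capacity in the phase-insensitive memoryless case was found in Ref. [5]. At high repetition rates each output also depends on earlier inputs. Lupo, Giovannetti and Mancini introduced a model of this effect [6], and De Palma, Mari and Giovannetti computed its capacity in the presence of thermal noise [7].

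The first-order theory has since advanced considerably. Strong converses under photon-number constraints were proved in Refs. [8]. Adesso, Lami and Giovannetti [9] solved all single-mode Gaussian channels and a class of correlated-noise models. They also showed that a photon-number cutoff gives an exponential strong converse, whereas a mean constraint $E$ with tolerated error $\varepsilon$ gives the rate $C(E/(1-\varepsilon))$. Gao and Adesso determined the capacity of every multimode Gaussian channel [10].

Less is known beyond first order. Achievable rates were given for the memoryless pure-loss channel [11] and for quantum communication on lossy lines with memory [12]. The closest work is the preprint [13]. It obtains exact $\sqrt n$ corrections under constraints on photon-number fluctuations, and shows that Fock states spread over the modes by a passive network outperform coherent states. We use the same signals. We have seen only excerpts of Ref. [13], and claim no priority for these signals, for their advantage, or for the memoryless case of our results.

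Here we find the exact second-order term for the memory channel of Ref. [7], under both energy constraints. To our knowledge these are the first matching second-order bounds for classical communication over a bosonic channel with memory. The difficulty is that the normal modes have different gains, which change with $n$. There is no symmetry among them, and grouping them into a fixed number of bins, as in Ref. [7], leaves an error proportional to $n$. We therefore prove a spectral inequality for arbitrary gains (Lemma 2). It builds on the complementary-channel identity behind the majorization theorems of Refs. [5,14], and on the induction over particle number used by Lieb and Solovej in the $SU(N)$-symmetric setting [15].

Section II recalls the model and estimates its spectrum at finite $n$. Section III states the results. Section IV proves the converse bound, and Sec. V constructs codes that match it. Section VI concludes.

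## II. Gaussian memory channels

### A. Attenuators and amplifiers

Let $\mathcal E_{\eta,\nu}$ be the one-mode channel that maps the coherent state $|\alpha\rangle$ to a thermal state of $\nu$ mean photons displaced by $\sqrt\eta\,\alpha$, where $\nu\ge\max\{0,\eta-1\}$. In terms of the pure loss $\mathcal L_\eta=\mathcal E_{\eta,0}$ and the quantum-limited amplifier $\mathcal A_G=\mathcal E_{G,G-1}$,

$$\mathcal E_{\eta,\nu}=\mathcal A_{1+\nu}\circ\mathcal L_{\eta/(1+\nu)} .\tag{1}$$

The amplifier is a two-mode squeezing of the signal with an idler in the vacuum, and it conserves the difference of their photon numbers. The idler ends in the state [5]

$$\widetilde{\mathcal A}_G(\rho)=\big[\mathcal A_G\circ\mathcal L_{1-1/G}(\rho)\big]^T ,\tag{2}$$

where $T$ is transposition in the Fock basis.

An environment with $N$ mean photons gives $\mathcal E_\eta:=\mathcal E_{\eta,\nu(\eta)}$, with

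$$\nu(\eta)=\begin{cases}(1-\eta)N,&\eta\le1,\\(\eta-1)(N+1),&\eta>1.\end{cases}\tag{3}$$

If $\eta'$ lies between $\eta$ and $1$, then $\mathcal E_\eta=\mathcal E_{\eta/\eta'}\circ\mathcal E_{\eta'}$. All these identities can be checked on coherent states.

### B. The memory model

At the $j$th use a memory mode $m_j$ is mixed with a fresh environment mode, giving $\tilde m_j=\sqrt\mu\,m_j+\sqrt{1-\mu}\,e_j$. It then interacts with the input $a_j$:

$$\begin{aligned}
a_j'&=\sqrt\kappa\,a_j-\sqrt{1-\kappa}\,\tilde m_j,& m_{j+1}&=\sqrt\kappa\,\tilde m_j+\sqrt{1-\kappa}\,a_j&&(\kappa<1),\\
a_j'&=\sqrt\kappa\,a_j+\sqrt{\kappa-1}\,\tilde m_j^\dagger,& m_{j+1}&=\sqrt\kappa\,\tilde m_j+\sqrt{\kappa-1}\,a_j^\dagger&&(\kappa>1).
\end{aligned}$$

The modes $m_1,e_1,e_2,\dots$ are independent and thermal with $N$ mean photons. Throughout we assume

$$\kappa>0,\qquad \kappa\ne1,\qquad 0\le\mu<1,\qquad N\ge0 .$$

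The omitted values $\kappa=0$, $\kappa=1$ and $\mu=1$ are among the trivial cases of Ref. [7]. We call the case $\kappa<1$, $N=0$ *pure loss*.

Let $Z$ be the $n\times n$ lower shift matrix. Solving the recursion, the inputs enter the outputs through the matrix

$$A=A_1^{-1}A_2,\qquad A_1=1-\sqrt{\kappa\mu}\,Z,\qquad A_2=\sqrt\kappa-\sqrt\mu\,Z .$$

Up to passive unitaries, which preserve the total photon number, $n$ uses of the channel equal [6,7]

$$\Phi_n=\mathcal E_{\eta_1}\otimes\cdots\otimes\mathcal E_{\eta_n},\tag{4}$$

where the $\eta_j$ are the eigenvalues of $AA^T$. We work with these normal modes.

### C. The spectrum at finite length

Define

$$\eta(\theta)=\frac{\kappa+\mu-2\sqrt{\kappa\mu}\cos\theta}{1+\kappa\mu-2\sqrt{\kappa\mu}\cos\theta},\qquad \langle f\rangle=\int_0^\pi\frac{d\theta}{\pi}\,f(\eta(\theta)).\tag{5}$$

References [6,7] identify (5) as the limiting spectrum for $\kappa\mu\neq1$. The next lemma adds an error bound and includes the threshold $\kappa\mu=1$.

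**Lemma 1.** *Each $\eta_j-1$ has the sign of $\kappa-1$ and modulus at least $c_0=|1-\kappa|(1-\mu)/(1+\sqrt{\kappa\mu})^2$. For every real $x$,*

$$\big|\#\{j:\eta_j\le x\}-n\langle 1_{\eta\le x}\rangle\big|\le2 .$$

*Proof.* We have

$$A_1(AA^T-x)A_1^T=\kappa-x+\mu(1-x\kappa)ZZ^T-(1-x)\sqrt{\kappa\mu}\,(Z+Z^T).$$

For $x=1$ the right side is $(\kappa-1)(1-\mu ZZ^T)$. Since $\|A_1\|\le1+\sqrt{\kappa\mu}$, the first claim follows.

By Sylvester's law of inertia, $\#\{j:\eta_j\le x\}$ is the number of nonpositive eigenvalues of the right side. Replacing $ZZ^T$ by the identity is a change of rank at most one, and alters that number by at most one. The resulting tridiagonal matrix has eigenvalues

$$(1+\kappa\mu-2\sqrt{\kappa\mu}\cos\theta_l)\,(\eta(\theta_l)-x),\qquad \theta_l=\frac{\pi l}{n+1},\quad l=1,\dots,n.$$

The first factor is positive, also at threshold. Since $\eta(\theta)$ is monotone, the number of $l$ with $\eta(\theta_l)\le x$ is within one of $n\langle1_{\eta\le x}\rangle$. ∎

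## III. Second-order capacities

A code consists of $M$ arbitrary $n$-mode states and a measurement on the output. Let $P_s$ be its average probability of correct decoding, and let $K$ be the outcome of counting all the photons in a uniformly chosen codeword. We study the largest $M$ with $P_s\ge1-\varepsilon$ under two constraints:

- $M_{\max}(n,\varepsilon,E)$ requires $K\le nE$ with certainty.
- $M_{\rm mean}(n,\varepsilon,E)$ requires only $\mathbb EK\le nE$, as in Ref. [7].

### A. Capacity and dispersion

Let $g(x)=(x+1)\ln(x+1)-x\ln x$. Given $\lambda>0$, define the following functions of $\eta$, with $\nu$ as in (3):

$$b=\ln\Big(1+\frac1\nu\Big),\qquad \beta=\min\Big\{\frac\lambda\eta,\,b\Big\},\qquad S=\frac1\eta\Big(\frac1{e^\beta-1}-\nu\Big).\tag{6}$$

Here $S$ is the optimal energy distribution of Ref. [7], and $0\le S\le1/\lambda$. For $E>0$ the condition $\langle S\rangle=E$ fixes $\lambda$ as a continuous function of $E$. The capacity formula of Ref. [7] is

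$$C(E)=\langle g(\eta S+\nu)-g(\nu)\rangle .\tag{7}$$

We define the dispersion by

$$\boxed{\,V(E)=\langle u+Sw\rangle,\qquad u=\nu(\nu+1)(b-\beta)^2,\qquad w=\beta^2\eta\,(2\nu+1-\eta).\,}\tag{8}$$

For pure loss we set $b=\infty$ and $u=0$. In all cases $V>0$.

**Theorem 1.** *For every $E>0$ and $0<\varepsilon<1$,*

$$\ln M_{\max}(n,\varepsilon,E)=nC(E)+\sqrt{nV(E)}\;\mathsf F^{-1}(\varepsilon)+O(n^{1/4}\ln n).$$

*The upper bound holds with remainder $O(\ln^2n)$.*

**Theorem 2.** *For every $E>0$ and $0<\varepsilon<1$, with $E_\varepsilon=E/(1-\varepsilon)$,*

$$\ln M_{\rm mean}(n,\varepsilon,E)=nC(E_\varepsilon)-(1+o(1))\sqrt{V(E_\varepsilon)\,n\ln n}.$$

Dividing by $n$ and letting first $n\to\infty$ and then $\varepsilon\to0$ recovers the result of Ref. [7], and extends it to $\kappa\mu=1$.

### B. Optimal encoding

Both theorems are attained with the states

$$|K,\alpha\rangle\propto\Big(\sum_j\alpha_ja_j^\dagger\Big)^K|0\rangle ,\tag{9}$$

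which put exactly $K$ photons in one wave packet whose shape carries the message. For Theorem 2 they are mixed with the vacuum.

Coherent codewords with $|\alpha|^2\le nE$ reach the capacity but not the dispersion. Their $K$ is stochastically dominated by a Poisson variable of mean $nE$, so Proposition 2 below and the normal approximation of that variable give

$$\ln M\le nC+\sqrt{n(V+\lambda^2E)}\;\mathsf F^{-1}(\varepsilon)+O(\ln^2n).$$

For $\varepsilon<1/2$ this falls short of Theorem 1 by a multiple of $\sqrt n$. The advantage found in Ref. [13] is thus present for every memory strength and temperature considered here.

### C. Particular cases

For pure loss, (8) reduces to $V=\lambda^2\langle S(1-\eta)/\eta\rangle$.

For $\mu=0$ we have $\eta=\kappa$, $S=E$ and $\beta=\ln[1+1/(\kappa E+\nu)]$. If moreover $\nu\to\infty$ at a fixed signal-to-noise ratio $x=\kappa E/\nu$, then $V\to x(x+2)/(x+1)^2$. This is the dispersion of the classical complex Gaussian channel [2].

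## IV. The converse bound

### A. A branching bound on the output spectrum

Sections IV A and IV B apply to any product $\bigotimes_j\mathcal E_{\eta_j,\nu_j}$. Set $q_j=\nu_j/(1+\nu_j)$. To an input state we associate the following classical process.

1. Draw occupation numbers $\mathbf k$ from the Fock diagonal of the state.
2. Each photon of mode $j$ survives independently with probability $\eta_j/(1+\nu_j)$.
3. Each survivor independently becomes a cluster of $i\ge1$ photons, with probability $(1-q_j)q_j^{i-1}$. Call the resulting occupation numbers $\mathbf s$.
4. Independently draw noise photons $\mathbf t$ from $\tau(\mathbf t)=\prod_j(1-q_j)q_j^{t_j}$.

The contribution of one input photon to $s_j$ has mean $\eta_j$, variance $\eta_j(2\nu_j+1-\eta_j)$, and third moment at most $6\eta_j(1+\nu_j)^2$.

We identify distributions of occupation numbers with diagonal states. Fix weights $\mathbf c_j\in(0,\infty)^2$ and let $Y(\mathbf k)=\sum_j\mathbf c_jk_j$. Let $\Pi_y$ be the finite-rank projector onto the Fock states with $Y=y$. Write $\mathcal A=\bigotimes_j\mathcal A_{1+\nu_j}$, and let $W$ be its isometry into signals and idlers. In the process for $\mathcal A$ all photons survive step 2.

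**Lemma 2.** *If the state $\rho$ commutes with all the $\Pi_y$, then for all $y$ and all $\vartheta\ge0$,*

$$\operatorname{Tr}\big(\Pi_y\mathcal A(\rho)-\vartheta\big)_+\le\Pr\nolimits_\rho\big[\,Y(\mathbf s+\mathbf t)=y,\ \tau(\mathbf t)>\vartheta\,\big],\tag{10}$$

*where $(\cdot)_+$ is the positive part and the probability refers to the process for $\mathcal A$.*

*Proof.* If $y$ is not a value of $Y$, both sides vanish. Only finitely many values have first component below a given bound, so we may use induction on that component.

The left side of (10) is convex in $\rho$ and the right side is affine. It therefore suffices to treat a pure state $\psi$ with $\Pi_h\psi=\psi$ for some $h$. If $h=0$, then $\psi$ is the vacuum, $\mathcal A(\psi)=\tau$ and $\mathbf s=0$, so (10) is immediate.

Let $h\ne0$. By the conservation law, projecting the signals of $W\psi$ onto the value $y$ is the same as projecting its idlers onto $y-h$. The two marginals of this projected vector have the same nonzero eigenvalues. By (2),

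$$\operatorname{Tr}\big(\Pi_y\mathcal A(\psi)-\vartheta\big)_+=\operatorname{Tr}\big(\Pi_{y-h}\mathcal A(\rho')-\vartheta\big)_+,\qquad\rho'=\Big(\bigotimes_j\mathcal L_{q_j}\Big)(\psi).$$

The state $\rho'$ commutes with the projectors, because loss is phase covariant in each mode. The induction hypothesis bounds the last trace by

$$\Pr\big[Y(\mathbf s'+\mathbf t)=y-h,\ \tau(\mathbf t)>\vartheta\big],$$

where $\mathbf s'$ is generated from $\rho'$.

The Fock diagonal of $\rho'$ arises from that of $\psi$ by keeping each photon of mode $j$ with probability $q_j$. On the other hand, a cluster is distributed as one photon followed, with probability $q_j$, by a new independent cluster. Hence the variable $\mathbf s$ for the input $\psi$ has the law of $\mathbf k+\mathbf s'$. Since $Y(\mathbf k)=h$ with certainty, the last probability equals the right side of (10). ∎

### B. A bound for arbitrary codes

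Codewords need not commute with the $\Pi_y$. The next result shows that their coherences cost only a factor in the number of messages.

**Proposition 1.** *Let $\sigma$ be a distribution of occupation numbers that depends on them only through $Y$. Let $\mathcal Y$ be a finite set of values of $Y$, let $\gamma$ be real, and define the event*

$$\Omega=\big\{\tau(\mathbf t)>e^\gamma\sigma(\mathbf s+\mathbf t)\ \text{ or }\ Y(\mathbf s+\mathbf t)\notin\mathcal Y\big\}.$$

*Every code with $M$ messages satisfies*

$$\sqrt{P_s}\le\sqrt{\Pr[\Omega]}+\sqrt{|\mathcal Y|\,e^\gamma/M},$$

*where the process starts from the average codeword.*

*Proof.* Fix a message, with measurement operator $T$. Let $\psi$ purify its codeword after the loss stage of (1). Put $p_h=\|\Pi_h\psi\|^2$, and let $\rho_h$ be the normalized state of the modes in $\Pi_h\psi$. Then

$$W\psi=\sum_{h,y}\phi_{hy},\qquad\phi_{hy}=\Pi_yW\Pi_h\psi ,$$

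and $\phi_{hy}$ has signal marginal $p_h\Pi_y\mathcal A(\rho_h)$.

Let $\sigma_y$ be the value of $\sigma$ where $Y=y$. Set $\vartheta_y=e^\gamma\sigma_y$ for $y\in\mathcal Y$ and $\vartheta_y=0$ otherwise. In the Schmidt decomposition of $\phi_{hy}$ between the signals and the rest, cap every coefficient at $\sqrt{p_h\vartheta_y}$. Call the result $\phi'_{hy}$, and put $\phi''_{hy}=\phi_{hy}-\phi'_{hy}$. The signal marginal of $\phi'_{hy}$ is at most $p_h\vartheta_y\Pi_y$. Since $(\sqrt x-\sqrt{x'})_+^2\le(x-x')_+$,

$$\|\phi''_{hy}\|^2\le p_h\operatorname{Tr}\big(\Pi_y\mathcal A(\rho_h)-\vartheta_y\big)_+ .$$

Both pieces have signal value $y$ and idler value $y-h$. The $\phi''_{hy}$ are therefore mutually orthogonal. The state $\sum_hp_h\rho_h$ has the Fock diagonal produced by steps 1 and 2, so Lemma 2 gives $\|\sum\phi''_{hy}\|^2\le\Pr[\Omega]$ for this codeword.

The operator $T$ does not connect different idler values, and each idler value occurs in at most $|\mathcal Y|$ nonzero vectors $\phi'_{hy}$. By the Cauchy–Schwarz inequality,

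$$\Big\|T^{1/2}\sum_{h,y}\phi'_{hy}\Big\|^2\le|\mathcal Y|\sum_{h,y}p_h\vartheta_y\operatorname{Tr}T\Pi_y\le|\mathcal Y|\,e^\gamma\operatorname{Tr}T\sigma .$$

The success probability of the message is $\|T^{1/2}W\psi\|^2$, and the average of $\operatorname{Tr}T\sigma$ over messages is at most $1/M$. The triangle inequality in mean square over the messages completes the proof. ∎

### C. Estimates for the normal modes

We return to the channel (4). A subscript $j$ means evaluation at $\eta_j$, and $n$ is large. Constants, denoted by $c>0$ or implicit in $O(\cdot)$, do not depend on $n$, on the mode or on the code.

Let $d(x,\nu)=x\nu-\ln(1-e^{-x})-g(\nu)$ and $d=d(\beta,\nu)$. From (6),

$$\beta\eta\le\lambda,\qquad\beta\eta S=\lambda S,\qquad g(\eta S+\nu)-g(\nu)=\lambda S+d .\tag{11}$$

Thus $C=\lambda E+\langle d\rangle$. Moreover $S$ maximizes the concave function $g(\eta x+\nu)-\lambda x$ over $x\ge0$. Hence $C(E')\le C(E)+\lambda(E'-E)$, and the continuity of $\lambda$ gives $C'(E)=\lambda$.

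We claim that

$$\sum_jf(\eta_j)=n\langle f\rangle+O(1)\qquad\text{for }f=S,\ S^2,\ d,\ u,\ Sw ,\tag{12}$$

locally uniformly in $E$. By Lemma 1 and integration by parts, it suffices that these functions have bounded variation.

- For $\kappa<1$ and $N>0$ they are Lipschitz on $[0,1-c_0]$ and vanish near $\eta=0$.
- For pure loss they are smooth, and decay as $e^{-\lambda/\eta}\eta^{-2}$ or faster when $\eta\to0$.
- For $\kappa>1$ put $x=1/\eta\in[0,1/(1+c_0)]$. The functions $x\nu$, $b/x$ and $\beta/x$ are positive and Lipschitz on this closed interval. It follows that $S$, $u$, $w$ and $d=(\beta-b)\nu+\ln\frac{1-e^{-b}}{1-e^{-\beta}}$ are Lipschitz in $x$.

Call a mode *exceptional* if $\eta_j\notin[\lambda/(2\ln n),\,n^3]$. Since $\eta(\theta)=O(\theta^{-2})$, Lemma 1 shows that $O(1)$ modes lie above this interval. At and below its lower end, the five functions are $O(1/n)$. So (12) remains true if the exceptional modes are deleted, or if their gains are moved to the nearest endpoint.

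For the converse we move them. This can only help the receiver, who can restore the original channel by further attenuation or amplification. In the constructions of Sec. V we leave them unused. In both cases

$$\beta_j\ge c\,n^{-3},\qquad\beta_j(1+\nu_j)=O(\ln n).\tag{13}$$

Except for pure loss we have $\nu_j\ge c$, and then $\beta_j(1+\nu_j)\le b_j(1+\nu_j)=O(1)$.

We will use the Berry–Esseen theorem [16]: for independent $X_i$ of total variance $v$, the distribution function of the standardized sum differs from $\mathsf F$ by at most a universal constant times $v^{-3/2}\sum_i\mathbb E|X_i-\mathbb EX_i|^3$.

### D. The Gaussian bound

**Proposition 2.** *Fix $B>0$, let $|R-nC|\le B\sqrt{n\ln n}$, and put*

$$z_K=\frac{nC+\lambda(K-nE)-R}{\sqrt{nV}},\qquad\delta_n=\frac{\ln^2n}{\sqrt n}.$$

*There is a function $f_n$ with values in $[0,1]$ such that every code with $M\ge e^R$, whatever its energy, satisfies $P_s\le\mathbb Ef_n(K)+O(1/n)$. Uniformly in $R$ and $K$,*

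$$f_n(K)\le\mathsf F(z_K)+O(\delta_n),\tag{14}$$

$$f_n(K)=O(n^{-1}\ln n)\quad\text{if }K\le\tfrac34nE .\tag{15}$$

*Proof.* The sender could try to change the variance by moving photons between modes. We penalize this with two slightly perturbed reference states. Put

$$\xi=\sqrt{\frac{\ln n}{nV}},\qquad r_j=\beta_j(2\nu_j+1-\eta_j),$$

so that $\beta_j\eta_jr_j=w_j$. Let $\beta_j^\pm$ be $\beta_j(1\mp\xi r_j)$ rounded to a multiple of $n^{-5}$. By (13),

$$\beta_j^\pm/\beta_j=1\mp\xi r_j+O(n^{-2})=1+O(\xi\ln n).$$

Define $\sigma_\pm(\mathbf y)=\prod_j(1-e^{-\beta_j^\pm})e^{-\beta_j^\pm y_j}$. Apply Proposition 1 with

$$\mathbf c_j=(\beta_j^+,\beta_j^-),\qquad\sigma=\tfrac12(\sigma_++\sigma_-),\qquad\gamma=R-16\ln n,$$

and let $\mathcal Y$ consist of the values with both components at most $n^2$. Then $|\mathcal Y|\le(n^7+1)^2$, so $P_s\le\Pr[\Omega]+O(1/n)$.

Let $f_n(K)$ be the maximum of $\Pr[\Omega\,|\,\mathbf k]$ over all $\mathbf k$ with $\sum_jk_j=K$. It is nondecreasing, because an extra photon can only raise $Y$ and lower $\sigma$.

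Fix $\mathbf k$ with $K\le2nE$. Since $\beta_j\eta_j\le\lambda$ and $\beta_j\nu_j\le1$, both components of $Y(\mathbf s+\mathbf t)$ have mean $O(n)$. By Markov's inequality, $Y\notin\mathcal Y$ has probability $O(1/n)$. The other part of $\Omega$ implies, for both signs,

$$J_\pm:=\ln\tau(\mathbf t)-\ln\sigma_\pm(\mathbf s+\mathbf t)>\gamma-\ln2 .\tag{16}$$

Up to a constant, $J_\pm=\sum_j[\beta_j^\pm s_j+(\beta_j^\pm-b_j)t_j]$, where the $t_j$ terms are absent for pure loss. This is a sum of independent terms, one for each input photon and one for each mode. With $v=\sum_j(u_j+k_jw_j)$,

$$\mathbb EJ_\pm=\sum_j\big[\beta_j^\pm\eta_jk_j+d(\beta_j^\pm,\nu_j)\big],\qquad\operatorname{Var}J_\pm=v+O(\xi\ln n)\,(v+n).$$

We expand the mean around $\beta_j$, using $\partial_xd(\beta,\nu)=-\eta S$ and $\partial_x^2d=1/[4\sinh^2(x/2)]$. The quadratic remainder is $O(n\xi^2)=O(\ln n)$, because $(1+r_j^2)\beta_j^2/\sinh^2(\beta_j/4)$ is bounded. Indeed $r_j\le\beta_j$ for pure loss, and $r_j=O(1)$ otherwise. By (12), the linear term is

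$$\mp\xi\sum_j(k_j-S_j)w_j+O(1)=\mp\xi\,(v-nV)+O(1).$$

Choose the sign that makes the main term nonpositive, and call the corresponding variable $J$. Equations (11) and (12) give

$$\mathbb EJ\le R+z_K\sqrt{nV}-\xi\,|v-nV|+O(\ln n).\tag{17}$$

If $K\le\frac34nE$, then $\mathbb EJ\le\gamma-cn$ and $\operatorname{Var}J=O(n\ln n)$. Chebyshev's inequality proves (15).

Next let $|z_K|\le\sqrt{\ln n}$, so that $K=nE+O(\sqrt{n\ln n})$. Then

$$|z_K|\,\big|\sqrt v-\sqrt{nV}\big|\le\xi\,|v-nV|,$$

and (17) becomes $\mathbb EJ\le R+z_K\sqrt v+O(\ln n)$.

In this range $v\ge cn$. For pure loss this follows from $w_j\ge\lambda^2c_0$. Otherwise it follows from $\langle u\rangle>0$, which holds because $\beta<b$ wherever $S>0$. The third absolute moment of each photon term is $O(\ln^2n)$ by (13). That of each noise term is $O(1)$, since $|\beta_j^\pm-b_j|\le b_j$ and $\Pr[b_jt_j\ge x]\le e^{-x}$. The Berry–Esseen theorem bounds the probability of (16) by

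$$\mathsf F\bigg(\frac{z_K\sqrt v+O(\ln n)}{\sqrt v\,(1+O(\xi\ln n))}\bigg)+O(\delta_n)=\mathsf F(z_K)+O(\delta_n).$$

For $z_K>\sqrt{\ln n}$, (14) holds because $1-\mathsf F(z_K)\le n^{-1/2}$. For $z_K<-\sqrt{\ln n}$, take the smallest $K'$ with $z_{K'}\ge-\sqrt{\ln n}$. Monotonicity gives $f_n(K)\le f_n(K')=O(\delta_n)$. ∎

## V. Optimal codes

The outputs of the states (9) are not Gaussian, and in general they do not commute with the average output. We avoid analyzing them directly. A phase-averaged coherent state is a mixture of the states (9), and we show that this mixture saturates Proposition 2 on average. No likely component can exceed that bound, so most components must saturate it too.

### A. Random codes with definite photon number

Leave the exceptional modes in the vacuum and ignore their outputs. On the other modes, draw independent circular Gaussian amplitudes with $\mathbb E|\alpha_j|^2=S_j$. The output of $|\alpha\rangle$ is $D_\alpha\tau D_\alpha^\dagger$, where $D_\alpha$ displaces mode $j$ by $\sqrt{\eta_j}\,\alpha_j$. From now on $\sigma$ denotes the average output, $\sigma(\mathbf y)=\prod_j(1-e^{-\beta_j})e^{-\beta_jy_j}$.

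Given $\alpha$, let $K$ be Poisson with mean $|\alpha|^2$. Unconditionally, $K$ is a sum of independent geometric variables of means $S_j$. Also draw $\mathbf t$ from $\tau$, then draw $\mathbf y$ with probability $|\langle\mathbf y|D_\alpha|\mathbf t\rangle|^2$, and put

$$I=\ln\tau(\mathbf t)-\ln\sigma(\mathbf y).$$

Up to a constant, $I$ is the sum of the independent terms $\beta_jy_j-b_jt_j$. These have uniform exponential tails, because $\mathbf y$ has law $\sigma$ and $\mathbf t$ has law $\tau$.

In a displaced Fock state, $y_j-t_j$ has mean $\eta_j|\alpha_j|^2$ and variance $\eta_j|\alpha_j|^2(2t_j+1)$. The variance of the $j$th term is therefore

$$u_j+\lambda^2S_j^2+\beta_j^2\eta_jS_j(2\nu_j+1)=u_j+S_jw_j+\lambda^2S_j(S_j+1).$$

Set $U=\lambda^2\langle S(S+1)\rangle$. By (12), up to errors $O(1)$,

$$\mathbb EI=nC,\qquad\operatorname{Var}I=n(V+U),\qquad\mathbb EK=nE,\qquad\operatorname{Var}(\lambda K)=nU .\tag{18}$$

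**Lemma 3.** *For every $\gamma$ there is a function $e(K)\in[0,1]$ with*

$$\mathbb E\,e(K)\le\Pr[I<\gamma]+ne^{-cn}\tag{19}$$

*and the following property. For every $M$ and every set $\mathcal G$ with $\Pr[K\in\mathcal G]>0$, there is a code of $M$ states (9), all with $K\in\mathcal G$, such that*

$$1-P_s\le\mathbb E[e(K)\,|\,K\in\mathcal G]+\frac1n+\frac{4n^6Me^{-\gamma}}{\Pr[K\in\mathcal G]} .\tag{20}$$

*Proof.* We use a phase-invariant version of Li's hypothesis test [17]. Let $P_\ell$ project onto total output photon number $\ell$. Let $Q_{\mathbf t}$ project onto the Fock states $\mathbf y$ with $\sum_jy_j<n^5$ and $\sigma(\mathbf y)\le e^{-\gamma}\tau(\mathbf t)$. Only finitely many $Q_{\mathbf t}$ are nonzero. Let $T_\alpha$ project onto the span of all the vectors $P_\ell Q_{\mathbf t}D_\alpha|\mathbf t\rangle$.

Apply the Gram–Schmidt procedure to these vectors in order of increasing $\tau(\mathbf t)$. The ranges of the $Q_{\mathbf t}$ increase along this order and are invariant under the $P_\ell$. Each $\mathbf t$ thus contributes at most $n^5$ orthonormal vectors, all in the range of $Q_{\mathbf t}$. Hence

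$$\operatorname{Tr}T_\alpha\sigma\le n^5e^{-\gamma}\sum_{\mathbf t}\tau(\mathbf t)=n^5e^{-\gamma}.\tag{21}$$

The range of $T_\alpha$ contains $Q_{\mathbf t}D_\alpha|\mathbf t\rangle$, so $\|T_\alpha D_\alpha|\mathbf t\rangle\|\ge\|Q_{\mathbf t}D_\alpha|\mathbf t\rangle\|$. The test therefore rejects $D_\alpha\tau D_\alpha^\dagger$ with average probability at most $\Pr[I<\gamma]+\Pr[\sum_jy_j\ge n^5]$. By (13), the last term is at most $\sum_je^{-\beta_jn^4}\le ne^{-cn}$.

The test commutes with every $P_\ell$, and the channel is phase covariant. The rejection probability is thus unchanged when $|\alpha\rangle$ is replaced by its phase average, which is the Poisson mixture of the states $|K,\alpha\rangle$. Define $e(K)$ as the probability, conditioned on $K$, that $T_\alpha$ rejects the output of $|K,\alpha\rangle$. This proves (19).

Now draw $M$ independent pairs $(\alpha,K)$ conditioned on $K\in\mathcal G$, and decode with the square-root measurement of their tests. The expected output of a codeword is at most $\sigma/\Pr[K\in\mathcal G]$. The Hayashi–Nagaoka inequality [18] states that, for $0\le T\le1$, $T'\ge0$ and $x>0$,

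$$1-(T+T')^{-1/2}\,T\,(T+T')^{-1/2}\le(1+x)(1-T)+(2+x+1/x)\,T' .$$

Take $x=1/n$, let $T$ be the test of the message sent, and let $T'$ be the sum of the other tests. With (21), the expected error is at most the right side of (20), so some code satisfies it. ∎

### B. Proof of Theorem 1

For the upper bound, take $R=nC+\sqrt{nV}\,\mathsf F^{-1}(\varepsilon)+a\ln^2n$. If $K\le nE$ and $M\ge e^R$, Proposition 2 gives

$$P_s\le\mathsf F\big(-\mathsf F^{-1}(\varepsilon)-a\delta_n/\sqrt V\big)+O(\delta_n).$$

This is less than $1-\varepsilon$ when the constant $a$ is large.

For the lower bound, put $\Delta=n^{1/4}\ln n$ and

$$R=nC+\sqrt{nV}\,\mathsf F^{-1}(\varepsilon)-a\Delta,\qquad M=\lceil e^R\rceil,\qquad\gamma=R+9\ln n .$$

For large $n$ the constants below do not depend on $a$. Call a value of $K$ *likely* if its probability is at least $n^{-2}$. The other values have total probability at most $(2nE+1)n^{-2}+\Pr[K>2nE]=O(1/n)$.

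For each likely $K$, Lemma 3 with $\mathcal G=\{K\}$ gives a code with exactly $K$ photons and $P_s\ge1-e(K)-9/n$. Proposition 2 applies to this code. So, for a suitable constant $c_1$, the deficit

$$\Gamma(K)=\mathsf F(z_K)+c_1\delta_n-\big(1-e(K)\big)$$

is nonnegative at every likely $K$. At every other $K$ it is at least $-1$.

By (18) and the Berry–Esseen theorem, both $\Pr[I\ge\gamma]$ and $\mathbb E\,\mathsf F(z_K)$ equal

$$\mathsf F\bigg(\frac{nC-R}{\sqrt{n(V+U)}}\bigg)+O(\delta_n).$$

For the second quantity we used that $\mathsf F(z_K)$ is bounded and monotone in $K$, so that $K$ can be replaced by a Gaussian at a cost $O(n^{-1/2})$. Equation (19) now gives $\mathbb E\,\Gamma(K)\le O(\delta_n)$, and the same bound holds for the contribution of the likely values alone.

Again by the Berry–Esseen theorem, the likely values in $[nE-\Delta,\,nE]$ have total probability at least $c\Delta/\sqrt n$. One of them must therefore satisfy

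$$\Gamma(K)=O(\delta_n\sqrt n/\Delta)=O(\Delta/\sqrt n).$$

Its code obeys the constraint $K\le nE$ and has

$$P_s\ge\mathsf F\Big(-\mathsf F^{-1}(\varepsilon)+\frac{(a-\lambda)\Delta}{\sqrt{nV}}\Big)-O\Big(\frac\Delta{\sqrt n}\Big).$$

For large $a$ this is at least $1-\varepsilon$. ∎

### C. Proof of Theorem 2

A correction of order $\sqrt{n\ln n}$ is known for classical Gaussian channels with a long-term power constraint [19]. From that work we take the idea of bounding the success probability by a linear function of the energy. Mixing codewords with the vacuum also appears in Refs. [8,9]. To keep our notation, we let the budget be $\mathbb EK\le(1-\varepsilon)nE$, so that $C$, $V$, $U$ and $\lambda$ refer to the rescaled energy. Put

$$R=nC-\zeta\sqrt{nV\ln n}.$$

*Upper bound.* Let $0<\zeta<\zeta'<1$ and $K_0=nE+(\zeta'-\zeta)\sqrt{nV\ln n}/\lambda$, so that $z_{K_0}=\zeta'\sqrt{\ln n}$. We claim that for all $K$,

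$$f_n(K)\le K/K_0+O(n^{-1}\ln n).$$

There are four cases.

- For $K\ge K_0$ the claim is trivial.
- For $0\le z_K\le z_{K_0}$, (14) gives $1-f_n(K)\ge n^{-\zeta'^2/2+o(1)}$. This exceeds $1-K/K_0=O(\sqrt{\ln n/n})$.
- For $z_K<0$ and $K>\frac34nE$, (14) gives $f_n(K)\le\frac12+o(1)\le K/K_0$.
- For $K\le\frac34nE$ the claim follows from (15).

Every admissible code with $M\ge e^R$ thus has

$$P_s\le(1-\varepsilon)\frac{nE}{K_0}+O(n^{-1}\ln n),$$

which is less than $1-\varepsilon$ for large $n$.

*Lower bound.* Let $\zeta>1$ and $a_n=\zeta\sqrt{n\ln n/V}$, so that $R=nC-Va_n$. We use the ensemble of Sec. V A at the slightly higher energy $E'=E+Ua_n/(\lambda n)$. By (18) and $C'(E)=\lambda$,

$$\lambda\,(\mathbb EK-nE)=(U+o(1))\,a_n,\qquad\mathbb EI-R=(U+V+o(1))\,a_n .$$

The variances of $\lambda K$ and $I$ are $n(U+o(1))$ and $n(U+V+o(1))$.

Each of these two variables $X$ is a sum of independent terms with uniform exponential tails. Hence $\ln\mathbb Ee^{s(X-\mathbb EX)}=\frac12s^2\operatorname{Var}X+O(n|s|^3)$ for small $s$. The Gärtner–Ellis theorem [20] then gives

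$$\Pr\big[X<\mathbb EX-x\sqrt{\operatorname{Var}X}\,\big]=e^{-(1+o(1))x^2/2}\qquad\text{for }x\to\infty,\ x=o(\sqrt n).$$

With $\mathcal G=\{K\le nE-\sqrt n\}$ and $\gamma=R+\ln^2n$, we obtain

$$\Pr[K\in\mathcal G]=n^{-\zeta^2U/(2V)+o(1)},\qquad\Pr[I<\gamma]=n^{-\zeta^2(U+V)/(2V)+o(1)} .$$

Since $\mathbb E[e(K)\,|\,K\in\mathcal G]\le\mathbb E\,e(K)/\Pr[K\in\mathcal G]$, Lemma 3 yields a code with $\lceil e^R\rceil$ messages, at most $nE-\sqrt n$ photons, and error at most

$$n^{-\zeta^2/2+o(1)}+2/n=o(n^{-1/2}).$$

Send its codewords with probability $p=(1-\varepsilon)nE/(nE-\sqrt n)$, and send the vacuum otherwise. Each message then meets the energy budget. The success probability is at least $p\,(1-o(n^{-1/2}))$, which exceeds $1-\varepsilon$ for large $n$. Letting $\zeta\to1$ in both bounds proves the theorem. ∎

## VI. Conclusions

We have determined the second-order term in the classical capacity of thermal attenuators and amplifiers with memory. One spectral integral, Eq. (8), governs it under both a photon-number cutoff and a mean-energy constraint. The converse covers all entangled codewords, and it is matched by placing a definite number of photons in a random wave packet. The results hold below, above and at the threshold $\kappa\mu=1$.

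Lemma 2 and Proposition 1 hold at every finite length for any product of phase-insensitive attenuators, amplifiers and additive-noise channels. They therefore apply to other memory models that a passive transformation diagonalizes.

Two questions remain open here. The remainders in Theorem 1 do not match, so the third-order term is undetermined. The argument also relies on phase covariance, and does not cover the squeezed environments whose capacities were found in Refs. [9,10].
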